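# Trajectories and collapses of solitons of arbitrary order in the nonlocal nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the large-time structure of all high-order solitons, including the hybrid patterns, in the PT-symmetric, reverse-time and reverse-space-time nonlinear Schrödinger equations. A soliton of total order $N$ defines $2N$ points in the plane, and its trajectories are in bijection with the halving lines of these points. The largest possible number of trajectories is therefore superlinear in $N$. For the reverse-space-time equation it equals the halving-line number of discrete geometry. For generic data with any prescribed multiplicities, we locate every late collapse and show that there are $AT+B\log T+O(1)$ of them up to time $T$. The one exception is a central bound state of the PT-symmetric equation, for which we give a lower bound. Fundamental solitons of every order are treated without any genericity assumption. In particular, reverse-time fundamental solitons of order $N\ge2$ with a non-imaginary eigenvalue collapse infinitely often, at asymptotically geometric times. This corrects an earlier claim.

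## 1. Introduction

Nonlocal integrable equations couple a field to its reflection in space or time. Three basic examples, due to Ablowitz and Musslimani [1, 2], are reductions of the coupled Schrödinger equations

$$
iq_t=q_{xx}-2q^2r,\qquad ir_t=-r_{xx}+2r^2q. \tag{1}
$$

They are the PT-symmetric, reverse-time and reverse-space-time nonlinear Schrödinger (NLS) equations, given respectively by

$$
r(x,t)=-q^*(-x,t),\qquad r(x,t)=-q(x,-t),\qquad r(x,t)=-q(-x,-t). \tag{2}
$$

An asterisk denotes complex conjugation. A bar never does.

J. Yang [3] derived the $N$-solitons of these equations. He observed that they typically collapse repeatedly, and that a two-soliton can display three waves. B. Yang and Y. Chen [4] constructed the high-order solitons, which correspond to multiple eigenvalues. They estimated the trajectories of the second-order fundamental solitons, predicted $N$ trajectories at order $N$, and illustrated multi-solitons and hybrid patterns by examples.

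Multiple-pole solutions were also obtained as double Wronskians [5]. Tang, Hu and Ling [6] found the asymptotics of a class of bounded reverse-time multi-solitons. Rybalko and Shepelsky [7] continued solutions of the PT-symmetric equation with simple eigenvalues past their collapses, with the collapse set described implicitly.

For the local focusing NLS equation, Schiebold [8] established the asymptotics of multiple-pole solutions, confirming a conjecture of Olmedilla [9]. Zhang and Ling [10] treated the Hirota equation. In these equations each eigenvalue is paired with its conjugate, and there are no collapses. Under (2) this pairing is lost, and one must first find which eigenvalues combine to form a wave. We know of no earlier answer for general spectra.

In this article we answer this question for all eigenvalues and multiplicities (Theorem 2). We then count the collapses (Theorem 3), prove the prediction of [4] with explicit profiles (Theorem 4), and study the largest number of trajectories (Theorem 5).

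Several tools are borrowed. The equivalence of Loewner and Hankel matrices is classical [11], as are Hankel solutions of the Toda equation [12]. Biondini and Kodama [13] found KP line solitons by ordering the exponentials of a Hankel determinant. Their spectral points are simple and lie on a parabola. Ours can be multiple and lie anywhere in the plane.

## 2. Hankel form of high-order solitons for the coupled Schrödinger equations

Put $\theta(z)=2izx-4iz^2t$. Take distinct eigenvalues $\zeta_1,\dots,\zeta_N\in\mathbb C_+$ and $\bar\zeta_1,\dots,\bar\zeta_N\in\mathbb C_-$. Let $b$ and $\bar b$ be analytic and nonzero near the upper and lower eigenvalues, respectively. In the conventions of [4], the $N$-soliton of (1) is

$$
q=-2i\,\mathbf 1^TM^{-1}\bar g,\qquad r=2i\,g^TM^{-1}\mathbf 1,\qquad M_{jk}=\frac{1+\bar g_jg_k}{\bar\zeta_j-\zeta_k}, \tag{3}
$$

where $g_k=b(\zeta_k)e^{\theta(\zeta_k)}$, $\bar g_j=\bar b(\bar\zeta_j)e^{-\theta(\bar\zeta_j)}$ and $\mathbf 1=(1,\dots,1)^T$.

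The high-order solitons of [4, Theorem 1] are the limits of (3) as eigenvalues coalesce with $b,\bar b$ fixed. We call $N$ the *total order*. The reductions (2) hold under the following symmetry relations [3, 4], with multiplicities counted.

- **PT-symmetric:** the eigenvalues are invariant under $z\mapsto-z^*$, and $b(z)\,b(-z^*)^*=\bar b(z)\,\bar b(-z^*)^*=1$.
- **Reverse-time:** the eigenvalues are invariant under $z\mapsto-z$, and $\bar b(-z)=b(z)$.
- **Reverse-space-time:** the eigenvalues are free, and $b,\bar b$ equal $\pm1$ near each eigenvalue.

### 2.1 The Hankel determinants

Let $P(z)=\prod(z-\zeta_k)$, $\bar P(z)=\prod(z-\bar\zeta_j)$ and $D=P\bar P$. Put $\beta=b$ near the upper eigenvalues, $\beta=-1/\bar b$ near the lower ones, and $h=\beta e^\theta$. Integrating over small circles around the zeros of $D$, define

$$
\langle f\rangle=\frac1{2\pi i}\oint\frac{f(z)h(z)}{D(z)}\,dz,\qquad H_n=\det\big(\langle z^{j+k}\rangle\big)_{j,k=0}^{n-1},\qquad H_0=1 .
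$$

**Lemma 1.** *Every soliton of total order $N$ satisfies*

$$
q=2i\frac{H_{N-1}}{H_N},\qquad r=-2i\frac{H_{N+1}}{H_N},\qquad qr=-\partial_x^2\log H_N. \tag{4}
$$

*Proof.* First let the eigenvalues be distinct. Put $P_k=P/(z-\zeta_k)$ and $\bar P_j=\bar P/(z-\bar\zeta_j)$. Multiplying row $j$ of $M$ by $h(\bar\zeta_j)$ gives

$$
\tilde M_{jk}=\frac{h(\bar\zeta_j)-h(\zeta_k)}{\bar\zeta_j-\zeta_k}=\langle\bar P_jP_k\rangle .
$$

Hence $\tilde M=\bar A\mathsf HA^T$. Here $\mathsf H$ is the $N\times N$ moment matrix, and the rows of the invertible matrices $A,\bar A$ are the coefficients of the $P_k,\bar P_j$. These polynomials are monic, so $Ae_N=\bar Ae_N=\mathbf 1$. Thus

$$
q=2i\,\mathbf 1^T\tilde M^{-1}\mathbf 1=2i\,(\mathsf H^{-1})_{NN}=2iH_{N-1}/H_N .
$$

Next, border $\tilde M$ by the column $h(\bar\zeta_j)=\langle\bar P_jP\rangle$, the row $h(\zeta_k)=\langle\bar PP_k\rangle$ and the corner $0=\langle\bar PP\rangle$. The bordered determinant is $\det\bar A\,\det A\,H_{N+1}$. By (3), $r$ is $-2i$ times this determinant divided by $\det\tilde M$, as claimed.

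The contour integrals are continuous under coalescence, and the limit $H_N$ is not identically zero by Theorem 1 below. So both formulas persist. Finally, $\partial_x\langle z^k\rangle=2i\langle z^{k+1}\rangle$, and the Desnanot–Jacobi identity gives $H_N\partial_x^2H_N-(\partial_xH_N)^2=-4H_{N-1}H_{N+1}$. ∎

### 2.2 A uniform expansion

From now on $z_a$ runs over the distinct eigenvalues in both half planes, with multiplicities $m_a$. Put

$$
X_a=2i(x-4z_at),\qquad B_a=\beta(z_a)\prod_{a'\ne a}(z_a-z_{a'})^{-m_{a'}} .
$$

A *level* is a pair $\ell=(a,j)$ with $1\le j\le m_a$. There are $2N$ levels. For each one, write $z_\ell=\xi_\ell+i\eta_\ell=z_a$ and

$$
d_\ell=m_a+1-2j,\qquad c_\ell=(-1)^{j-1}\frac{(j-1)!}{(m_a-j)!}B_a,\qquad w_\ell=c_\ell X_a^{d_\ell}e^{\theta(z_a)} .
$$

A set $S$ of levels is *admissible* if, for every $a$, its levels at $z_a$ are $(a,1),\dots,(a,k_a)$ for some $k_a\ge0$. For such a set define

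$$
W_S=\prod_{\ell\in S}w_\ell\prod_{\{\ell,\ell'\}\subset S,\ z_\ell\ne z_{\ell'}}(z_\ell-z_{\ell'})^2 .
$$

Let $\rho=|x|+|t|$. Since no eigenvalue is real, $|X_a|\asymp\rho$ in a complex cone $|\operatorname{Im}x|+|\operatorname{Im}t|\le c_0\rho$. Constants below may depend on the soliton, but not on $x$ or $t$.

**Theorem 1.** *For $0\le n\le2N$,*

$$
H_n=\sum_{S\text{ admissible},\ |S|=n}W_S\,(1+E_S), \tag{5}
$$

*where $E_S$ is a polynomial without constant term in the quantities $1/X_a$ and $t/X_a^2$. In particular, $E_S=O(1/\rho)$ as $\rho\to\infty$ in the cone.*

*Proof.* Let $\Delta$ denote the Vandermonde product. Andréief's identity gives

$$
H_n=\frac1{n!}\oint\!\cdots\!\oint\Delta(u)^2\prod_{i=1}^n\frac{h(u_i)}{D(u_i)}\frac{du_i}{2\pi i}.
$$

Group the terms by the number $k_a$ of variables circling $z_a$, and write these variables as $z_a+\epsilon_{a,i}$. Such a group equals

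$$
\prod_a\frac{e^{k_a\theta(z_a)}}{k_a!}\oint\!\cdots\!\oint\Gamma(\epsilon)\,e^{-4it\sum\epsilon_{a,i}^2}\prod_a\Big[\Delta(\epsilon_a)^2\prod_i\frac{e^{X_a\epsilon_{a,i}}}{\epsilon_{a,i}^{m_a}}\frac{d\epsilon_{a,i}}{2\pi i}\Big].
$$

The function $\Gamma$ is analytic at $0$ and independent of $x,t$, with

$$
\Gamma(0)=\prod_aB_a^{k_a}\prod_{a<a'}(z_a-z_{a'})^{2k_ak_{a'}} .
$$

If $k_a>m_a$, every monomial of $\Delta(\epsilon_a)$ cancels the pole in some variable, so the group vanishes.

Otherwise substitute $\epsilon_{a,i}=u_{a,i}/X_a$. This produces the factors $X_a^{k_a(m_a-k_a)}$. Expand $\Gamma(\epsilon)e^{-4it\sum\epsilon^2}$ in its Taylor series. Only finitely many terms contribute, and each nonconstant term carries a nonconstant monomial in the $1/X_a$ and $t/X_a^2$.

By Andréief's identity again, the constant term contributes $\Gamma(0)$ times the product over $a$ of

$$
\det\Big[\frac1{(m-1-i-j)!}\Big]_{i,j=0}^{k-1}=\prod_{j=1}^k(-1)^{j-1}\frac{(j-1)!}{(m-j)!},\qquad m=m_a,\quad k=k_a,
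$$

where $1/n!=0$ for $n<0$. To verify this evaluation, multiply row $i$ by $(m-1-i)!$. Column $j$ becomes a monic polynomial of degree $j$ in $m-1-i$, so the determinant becomes a Vandermonde determinant.

Since $\sum_{j\le k}(m+1-2j)=k(m-k)$, the leading term of the group is $W_S$. ∎

For fixed $t$ and $x\to+\infty$, the set of all lower levels dominates (5) with $n=N$. So $H_N(\cdot,t)\not\equiv0$. By (4), at a real zero $x_0$ of order $k$,

$$
qr\sim k\,(x-x_0)^{-2}. \tag{6}
$$

The real zeros of $H_N$ are therefore exactly the singular points of the pair $(q,r)$. We call them *collapses*.

## 3. Trajectories and collapses for the coupled Schrödinger equations

We treat $t\to+\infty$. Negative times reduce to this case, because $(q^*(x,-t),r^*(x,-t))$ is again of the form (3), with eigenvalues $-z_a^*$.

### 3.1 Halving lines

For small $\varepsilon>0$, attach to each level the point

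$$
\mathbf p_\ell=\big(2\eta_\ell,\ 4\operatorname{Im}z_\ell^2+\varepsilon d_\ell\big)\in\mathbb R^2. \tag{7}
$$

These $2N$ points are distinct, and $N$ of them lie on each side of the vertical axis. A multiple eigenvalue gives a short vertical column of points.

A line is a *halving line* if at most $N-1$ points lie strictly on each side of it. It is *simple* if it contains exactly two points. A halving line cannot be vertical, so its levels have distinct $\eta_\ell$. Distinct halving lines have distinct slopes.

The orientation determinant of any three points is affine in $\varepsilon$. Hence the sets of levels on, above and below the halving lines do not depend on small $\varepsilon>0$. Each halving line $L$ has slope $v+s\varepsilon$ and intercept $\gamma+\chi\varepsilon$, with real constants $v,s,\gamma,\chi$. Define

$$
x_L(t)=vt+s\log t,\qquad\Lambda(t)=\gamma t+\chi\log t .
$$

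We also write $L$ for the set of levels on the line. Let $U$ be the set of levels above it, and put $p=N-|U|$, so that $1\le p\le|L|-1$. For $\ell\in L$ and $y=x-x_L(t)$, define

$$
\kappa_\ell=c_\ell\,[2i(v-4z_\ell)]^{d_\ell}\prod_{\ell'\in U,\ z_{\ell'}\ne z_\ell}(z_\ell-z_{\ell'})^2,\qquad\phi_\ell(t)=2\xi_\ell x_L(t)-4t\operatorname{Re}z_\ell^2,
$$

$$
f_\ell=\kappa_\ell t^{d_\ell}e^{\theta(z_\ell)-\Lambda}=\kappa_\ell e^{2iz_\ell y+i\phi_\ell(t)},\qquad F_n=\sum_{J\subset L,\ |J|=n}\Delta(z_J)^2\prod_{\ell\in J}f_\ell .
$$

Let $J_-$ be the $p$ levels of $L$ with the largest $\eta_\ell$, and $J_+$ the $p$ levels with the smallest. The term $J_\pm$ dominates $F_p$ as $y\to\pm\infty$, uniformly in $t$.

### 3.2 Trajectories

The amplitude of $q$ may grow or decay exponentially in time. We therefore locate waves by the self-induced potential $qr$. The next theorem shows that $qr$ concentrates exactly on the curves $x=x_L(t)$, which we call the *trajectories*.

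**Theorem 2.** *For every high-order soliton there are $c,R_0>0$ and $\sigma\in(0,1)$ such that the following hold as $t\to\infty$.*

*(a) If $\delta=\min_L|x-x_L(t)|\ge R_0$, then $H_N\ne0$ and $qr=O(e^{-c\delta}+\rho^{-2})$.*

*(b) For each halving line $L$ and each $R$, uniformly for $|y|\le R$,*

$$
H_{N+k}=W_U\,e^{(p+k)\Lambda}\big[F_{p+k}+O(t^{-\sigma})\big],\qquad k=0,\pm1. \tag{8}
$$

*This remains true for complex $y$ and for $|\operatorname{Im}t|\le1$. In particular,*

$$
q=2i\,e^{-\Lambda}\,\frac{F_{p-1}+O(t^{-\sigma})}{F_p+O(t^{-\sigma})}. \tag{9}
$$

*(c) For each $L$, $\ \liminf_{t\to\infty}\sup_{-R_0\le y\le R_0}|qr|>0$.*

*Proof.* Put $\lambda_\ell=\operatorname{Re}\theta(z_\ell)+d_\ell\log t$. In any sector $|x|\le Ct$ we have $|X_a|\asymp t$, so

$$
|W_S|\asymp\exp\sum_{\ell\in S}\lambda_\ell . \tag{10}
$$

Take $\varepsilon=(\log t)/t$ in (7). Then $\lambda_\ell/t$ is the intercept of the line through $\mathbf p_\ell$ with slope $x/t$. Hence the $N$-th and $(N+1)$-th largest of the $\lambda_\ell$ coincide exactly when $x=x_L(t)$ for some $L$.

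(a) Fix $t$ and a component $I$ of $\mathbb R\setminus\{x_L(t)\}_L$. The set $S$ of levels with the $N$ largest $\lambda_\ell$ is constant on $I$. It is admissible, since $\lambda_{(a,j)}$ decreases with $j$.

Let $S'\neq S$ be another admissible set of size $N$. Take $\ell\in S\setminus S'$ and $\ell'\in S'\setminus S$. Initial segments are nested, so $z_\ell\ne z_{\ell'}$. The function $\lambda_\ell-\lambda_{\ell'}$ is affine in $x$ and positive on $I$. There are two cases.

- If $\eta_\ell\ne\eta_{\ell'}$, it has a fixed nonzero slope, so it is at least $c\delta$.
- If $\eta_\ell=\eta_{\ell'}$, then $\operatorname{Im}z_\ell^2\ne\operatorname{Im}z_{\ell'}^2$, so it is at least $ct$.

For $|x|\le Ct$ we have $\delta=O(t)$, and (10) gives $W_{S'}/W_S=O(e^{-c\delta})$. For $|x|\ge Ct$ with $C$ large, $S$ consists of all the levels of one half plane. Then $W_{S'}/W_S=O(e^{-c|x|})$ directly, which gives the same bound.

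These ratios change by bounded factors on a complex unit disc about $x$. On that disc,

$$
H_N=W_S(1+E_S)\big(1+O(e^{-c\delta})\big).
$$

This is nonzero for $\delta\ge R_0$. Moreover $\partial_x^2\log[W_S(1+E_S)]=O(\rho^{-2})$. Cauchy's estimate and (4) give (a).

(b) At $x=x_L(t)$ we have $\lambda_\ell=\Lambda$ for $\ell\in L$. For any other level, $\lambda_\ell-\Lambda$ is a nonzero linear combination of $t$ and $\log t$. So for some $\sigma\in(0,1)$ and large $t$, it is at least $\sigma\log t$ on $U$ and at most $-\sigma\log t$ below $L$.

By (10), an admissible set of size $N+k$ contributes $O(t^{-\sigma})$ to the bracket in (8) if it omits a level of $U$ or contains a level below $L$.

The remaining sets are $U\cup J$ with $J\subset L$ and $|J|=p+k$. They are all admissible, because $(a,j)\in U\cup L$ implies $(a,j')\in U$ for $j'<j$. Since $X_a=2i(v-4z_a)t\,(1+O(t^{-1}\log t))$,

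$$
W_{U\cup J}=W_U\,e^{(p+k)\Lambda}\,\Delta(z_J)^2\prod_{\ell\in J}f_\ell\ \big(1+O(t^{-1}\log t)\big).
$$

This proves (8). Bounded complex shifts of $y$ and $t$ change each term by a bounded factor and preserve the estimate for $X_a$, so (8) persists.

(c) If $H_N$ vanishes on $[-R,R]$, the supremum over that interval is infinite by (6). Otherwise (4), (8) and Cauchy's estimate give

$$
\int_{-R}^Rqr\,dy=2i\Big(\sum_{J_-}z_\ell-\sum_{J_+}z_\ell\Big)+O(e^{-cR})+o(1).
$$

The first term is nonzero, since $\sum_{J_-}\eta_\ell>\sum_{J_+}\eta_\ell$. Take $R=R_0$ large. ∎

### 3.3 Collapses

The collapses near a trajectory are governed by the phase

$$
\Phi_L(t)=\sum_{J_-}\phi_\ell-\sum_{J_+}\phi_\ell=\Omega_Lt+\nu_L\log t .
$$

Take two levels on $L$, with data $z=\xi+i\eta,\ d$ and $z'=\xi'+i\eta',\ d'$, where $\eta>\eta'$. From (7),

$$
v=\frac{2\operatorname{Im}(z^2-z'^2)}{\eta-\eta'},\qquad s=\frac{d-d'}{2(\eta-\eta')}.
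$$

Substitution gives

$$
\phi-\phi'=4|z-z'|^2\,\frac{\eta+\eta'}{\eta-\eta'}\;t+(d-d')\,\frac{\xi-\xi'}{\eta-\eta'}\,\log t. \tag{11}
$$

If $L$ is simple, (11) is $\Phi_L$. In that case put

$$
K=\frac\kappa{\kappa'},\qquad y_0=\frac{\log|K|}{2(\eta-\eta')},\qquad\psi_0=\arg K+2(\xi-\xi')y_0 .
$$

Then $f/f'=e^Z$, where $Z=2i(z-z')(y-y_0)+i(\Phi_L+\psi_0)$. The leading term of $qr$ is $(z-z')^2\operatorname{sech}^2(Z/2)$. Note that $z$ and $z'$ may lie in the same half plane.

Call a simple line *isolated* if at $\varepsilon=0$ it contains the point of no third eigenvalue.

Fix $R$ large, and then $T_0$ large. By Theorem 2(a), all collapses with $t\ge T_0$ lie in the disjoint strips $|x-x_L(t)|\le R$. Let $\mathcal N_L(T)$ be the number of collapses in the strip of $L$ with $T_0\le t\le T$.

**Theorem 3.**

*(a) For every halving line, $\mathcal N_L(T)\ge c\,|\Phi_L(T)|-C$ with $c>0$.*

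*(b) Let $L$ be simple. Assume that $\Omega_L\ne0$, or that $L$ is isolated and $\nu_L\ne0$. Then the late collapses in its strip form a sequence $(x_n,t_n)$, with exactly one term for each large integer $n$, and*

$$
\Phi_L(t_n)+\psi_0=\pm(2n+1)\pi+O(t_n^{-\sigma}),\qquad x_n=x_L(t_n)+y_0+O(t_n^{-\sigma}). \tag{12}
$$

*The sign is that of $\Phi_L$ at infinity. The function $q(\cdot,t_n)$ has a simple pole at $x_n$, and*

$$
\mathcal N_L(T)=\frac1{2\pi}\,|\Omega_LT+\nu_L\log T|+O(1). \tag{13}
$$

*(c) If $L$ is simple, $\Phi_L\equiv0$ and $e^{i\psi_0}\ne-1$, its strip contains no late collapse.*

*Proof.* (a) Let $G=H_N/(W_Ue^{p\Lambda})=F_p+O(t^{-\sigma})$. Suppose $G$ has no zero in a rectangle $[-R,R]\times[t_1,t_2]$. Then the increment of $\arg G$ around the boundary is zero. On $y=\pm R$ the term $J_\pm$ dominates, so these two sides together contribute $\pm(\Phi_L(t_2)-\Phi_L(t_1))+O(1)$.

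The other two sides contribute $O(1)$, by Backlund's classical argument. For fixed $t$, choose $|\omega|=1$ with $\omega G(R,t)>0$. The holomorphic function $\omega G(y,t)+(\omega G(y^*,t))^*$ is bounded on $|y-R|\le4R$ and bounded away from zero at $y=R$, uniformly in $t$. By Jensen's formula, $\operatorname{Re}(\omega G)$ has a bounded number of zeros on $[-R,R]$. Between consecutive zeros, $\arg G$ changes by at most $\pi$.

Hence $|\Phi_L(t_2)-\Phi_L(t_1)|\le C_0$ for a fixed $C_0$. Every time interval over which $\Phi_L$ changes by more than $C_0$ therefore contains a collapse. This proves (a).

(b), (c) By (8),

$$
G/f'=1+e^Z+E(y,t),\qquad E=O(t^{-\sigma}).
$$

Cauchy's estimates give $E_y,E_t=O(t^{-\sigma})$, where $E_t$ is taken at fixed $y$. The collapses are the real solutions of

$$
Z-\log(1+E)\in i\pi(2\mathbb Z+1).
$$

The real part of this equation is $-2(\eta-\eta')(y-y_0)=\log|1+E|$. It has a unique solution $y=Y(t)=y_0+O(t^{-\sigma})$, and $dY/dt=O(\sup_y|E_t|)$. The imaginary part then reads $\Psi(t)\in\pi(2\mathbb Z+1)$, where

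$$
\Psi=\Phi_L+\psi_0+O(t^{-\sigma}),\qquad\frac{d\Psi}{dt}=\Omega_L+\frac{\nu_L}t+O\big(\sup_y|E_t|\big). \tag{14}
$$

This proves (c). If $\Omega_L\ne0$, then $\Psi$ is eventually strictly monotone and unbounded, which gives (12) and (13).

Now let $\Omega_L=0$, $\nu_L\neq0$, and let $L$ be isolated. Monotonicity requires a better bound on $E_t$. Split the terms of (5) into two classes.

- Suppose $S$ differs from $U$ at a third eigenvalue. Its levels there satisfy $|\lambda_\ell-\Lambda|\ge ct$, since $L$ is isolated. The contribution of $S$ to $E$ and to $E_t$ is exponentially small.
- Every other $S$ contributes to $G/f'$ a constant multiple of $1+E_S$, times powers of $t$, of the $X_a$, and of $e^{\theta(z)-\theta(z')}$.

By (11), $\eta'=-\eta$. Hence $v=2(z+z')$, and

$$
e^{\theta(z)-\theta(z')}=e^{\alpha y}\,t^{\alpha s},\qquad\alpha=2i(z-z'). \tag{15}
$$

So the terms of the second class change only by bounded factors on a complex disc $|\tilde t-t|\le ct$. The estimate for $X_a$ used in (8) also holds there. The part of $E$ coming from this class is therefore $O(t^{-\sigma})$ on the whole disc, and Cauchy's estimate gives $E_t=O(t^{-1-\sigma})$. By (14), $\Psi$ is again eventually strictly monotone, and (12) and (13) follow.

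At each of these collapses, $\partial_y(G/f')=-2i(z-z')+o(1)\ne0$. Also $H_{N-1}\ne0$ by (8), since $F_0=1$. So $q$ has a simple pole. ∎

**Corollary 1.** *A soliton has at least $cT$ collapses up to a large time $T$, whatever $b$ and $\bar b$ are, in each of two cases:*

*(i) it has more than $N$ trajectories;*

*(ii) its halving lines are all simple, and the multisets $\{\operatorname{Im}\zeta_k\}$ and $\{-\operatorname{Im}\bar\zeta_k\}$ differ.*

*Proof.* As $x$ increases through $x_L$, the dominant set changes from $U\cup J_-$ to $U\cup J_+$. Its number of upper levels never increases, and goes from $N$ to $0$ overall. It drops strictly whenever $L$ contains both upper and lower levels.

In case (i), some line therefore has all its levels in one half plane. Pair $J_-\setminus J_+$ with $J_+\setminus J_-$. By (11), $\Omega_L$ is a nonempty sum of nonzero terms of one sign.

In case (ii), suppose all $\Omega_L$ vanish. By (11), every line exchanges an upper level for a lower one with opposite imaginary part. The two multisets then agree, a contradiction.

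In both cases Theorem 3(a) applies with $\Omega_L\neq0$. ∎

**Remark (generic data).** Fix the multiplicities and one of the three symmetries. In the PT-symmetric case, also fix which eigenvalues are imaginary.

If the points of three eigenvalues lie on a nonvertical line at $\varepsilon=0$, a symmetric change of one real part destroys this, unless all three are constrained to be imaginary. In that case, changing one imaginary part destroys the collinearity of three levels, unless their $d_\ell$ are equal. A halving line through such levels is horizontal, and by symmetry it is the horizontal axis.

Generically, then, all halving lines are simple, except for that axis in the PT-symmetric equation when four or more imaginary eigenvalues have odd multiplicity. Also $\Omega_L\ne0$ generically on simple lines, except on reverse-time lines joining $z$ and $-z$. Those are generically isolated, and $K$ is proportional to $b(z)^2$, so generically $e^{i\psi_0}\ne-1$. Thus Theorem 3(b) or (c) applies to every simple line of a generic soliton.

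### 3.4 High-order fundamental solitons

Let the only eigenvalues be $\zeta=\xi+i\eta$ and $\bar\zeta=\bar\xi+i\bar\eta$, both of multiplicity $N$. Put

$$
\mu=\zeta-\bar\zeta,\qquad v=\frac{2\operatorname{Im}(\zeta^2-\bar\zeta^2)}{\eta-\bar\eta},\qquad d_j=N+1-2j,
$$

$$
b_j=b(\zeta)\frac{(j-1)!}{(N-j)!}\big[2i\mu(v-4\zeta)t\big]^{d_j},\qquad\bar b_j=\bar b(\bar\zeta)\frac{(j-1)!}{(N-j)!}\big[2i\mu(v-4\bar\zeta)t\big]^{d_j}.
$$

**Theorem 4.** *This soliton has exactly $N$ trajectories. For $j=1,\dots,N$, the trajectory and the leading term of (9) on it are*

$$
x=vt+\frac{d_j}{\eta-\bar\eta}\log t,\qquad q_j=\frac{(-1)^{j-1}\,2i\mu}{b_je^{\theta(\zeta)}+\bar b_j^{-1}e^{\theta(\bar\zeta)}}. \tag{16}
$$

*(i) If $\bar\eta\ne-\eta$, the number of collapses with $T_0\le t\le T$ is*

$$
\frac{2N|\mu|^2\,|\eta+\bar\eta|}{\pi(\eta-\bar\eta)}\,T+O(1).
$$

*(ii) If $\bar\eta=-\eta$ and $\bar\xi\ne\xi$, every trajectory with $d_j\ne0$ carries infinitely many collapses, at times*

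$$
t_n\sim A_j\exp\frac{2\pi\eta\,n}{|d_j(\xi-\bar\xi)|},\qquad A_j>0 .
$$

*Together these trajectories carry $\lfloor N^2/2\rfloor\,\dfrac{|\xi-\bar\xi|}{2\pi\eta}\log T+O(1)$ collapses with $T_0\le t\le T$.*

*(iii) The remaining trajectories are the middle one in (ii) for odd $N$, and all of them when $\bar\zeta=\zeta^*$. Each of these carries either no late collapse or a collapse at every large time. When $\bar\zeta=\zeta^*$, the second alternative requires $b(\zeta)\bar b(\bar\zeta)$ to be negative real.*

*Proof.* The points (7) form two columns of $N$ points. The line joining level $j$ of $\zeta$ to level $j'$ of $\bar\zeta$ has $j+j'-2$ points above it. It is a halving line exactly when $j+j'=N+1$. These $N$ lines are simple and isolated, with $d=d_j$ and $d'=-d_j$.

The set $U$ contains $j-1$ levels of $\zeta$ and $N-j$ levels of $\bar\zeta$. The two constants $B_a$ are $b(\zeta)\mu^{-N}$ and $-\bar b(\bar\zeta)^{-1}(-\mu)^{-N}$. Hence

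$$
\kappa\,t^{d_j}=\frac{(-1)^{j-1}b_j}\mu,\qquad\kappa'\,t^{-d_j}=\frac{(-1)^{j-1}}{\mu\,\bar b_j},
$$

which gives (16). Parts (i) and (ii) follow from (11)–(13), using $\sum d_j=0$ and $\sum|d_j|=\lfloor N^2/2\rfloor$.

In (iii) we have $\Phi_L\equiv0$. If $\bar\zeta=\zeta^*$, then $K$ is a positive multiple of $b(\zeta)\bar b(\bar\zeta)$, and $\psi_0=\arg K$. By Theorem 3(c), only the case $e^{i\psi_0}=-1$ remains.

Here the exponent $\alpha s=-2d_j$ in (15) is an integer. Put $u=(1/t,(\log t)/t)$. By Theorem 1, each term of $G/f'$ is an integer power of $t$ times a function that is holomorphic in $(y,u)$ and nonzero at $u=0$. The terms are bounded, so the powers are nonpositive. Thus $E$ is holomorphic in $(y,u)$ and vanishes at $u=0$.

By the implicit function theorem, $\Psi$ is real analytic in $u$. So

$$
\Psi(t)-\psi_0=\sum_{n\ge1}t^{-n}Q_n(\log t)
$$

with polynomials $Q_n$, and the tail after the $n$-th term is $O((t^{-1}\log t)^{n+1})$. If all $Q_n$ vanish, there is a collapse at every large time. Otherwise the first nonzero term dominates, so $\Psi-\psi_0$ is small and nonzero for large $t$, and there is no late collapse. ∎

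### 3.5 The number of trajectories

Let $\mathrm{hl}(2N)$ be the largest number of halving lines of $2N$ points in the plane with no three collinear. By theorems of Tóth [14] and Dey [15], there are absolute constants $c,C>0$ such that, for large $N$,

$$
Ne^{c\sqrt{\log N}}\le\mathrm{hl}(2N)\le CN^{4/3}. \tag{17}
$$

A recent preprint [16] announces a small power saving in the upper bound, which we do not use.

For a given equation, let $\mathcal M(N)$ be the largest number of trajectories of a soliton of total order $N$.

**Theorem 5.** *For the reverse-space-time equation, $\mathcal M(N)=\mathrm{hl}(2N)$. For the PT-symmetric and reverse-time equations and $N\ge2$,*

$$
2\,\mathrm{hl}\big(2\lfloor N/2\rfloor\big)\le\mathcal M(N)\le\mathrm{hl}(2N).
$$

*In all three equations $\mathcal M(N)$ obeys bounds of the form (17). In particular, $\mathcal M(N)/N\to\infty$.*

*Proof.* Suppose the set (7) has $m$ halving lines. Choose $m+1$ slopes that interlace their slopes. Each chosen slope strictly separates a top set of $N$ points, and consecutive top sets differ. This persists under a small perturbation into general position. The perturbed set then has a halving line between any two consecutive chosen slopes, so $m\le\mathrm{hl}(2N)$.

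For the lower bounds we use simple eigenvalues. The map $z\mapsto(2\operatorname{Im}z,4\operatorname{Im}z^2)$ is a bijection from $\mathbb C\setminus\mathbb R$ onto the plane minus the vertical axis. Rotate and translate an extremal set of $2N$ points so that $N$ lie on each side of that axis. Reverse-space-time eigenvalues are free, so this set comes from a soliton.

The PT symmetry acts on the plane as reflection in the horizontal axis, and the reverse-time symmetry as reflection in the vertical axis. Let $n=\lfloor N/2\rfloor$. Take an extremal set of $2n$ points with distinct abscissae, $n$ positive and $n$ negative. Apply $(u_1,u_2)\mapsto(u_1,u_1+\tau u_2)$ with small $\tau>0$, which preserves halving lines. Add the mirror image of the result in the relevant axis. If $N$ is odd, add $(\pm1,0)$ as well.

As $\tau\to0$, every line through two points of the first copy tends to the diagonal. The mirror copy tends to nonzero points of the antidiagonal, $n$ on each side of the diagonal. The points $(\pm1,0)$ also lie on opposite sides. So for small $\tau$, every halving line of the first copy halves the whole set. By symmetry the same holds for the mirror copy. This gives $2\,\mathrm{hl}(2n)$ distinct halving lines. ∎

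For the local NLS equation the set (7) is centrally symmetric. Every halving line then passes through the origin, so there are at most $N$ trajectories.

## 4. Large-time dynamics in the PT-symmetric NLS equation

### 4.1 Fundamental solitons

Here $\zeta=i\eta$ and $\bar\zeta=i\bar\eta$, so $v=0$ and $\psi_0=\arg(b(\zeta)\bar b(\bar\zeta))$. If $\bar\eta\ne-\eta$, Theorem 4 gives $\frac{2N}\pi|\eta^2-\bar\eta^2|\,T+O(1)$ collapses. If $\bar\eta=-\eta$ and $b(\zeta)\bar b(\bar\zeta)\ne-1$, there is no late collapse at any order.

As a check, take the example of [4] with $N=2$, $\eta=0.5$, $\bar\eta=-0.55$ and $b=\bar b=1$. The leading terms of (12) are

$$
t_n=\frac{(2n+1)\pi}{0.21},\qquad x_n=\pm\frac{2\log t_n+\log19.404}{2.1}.
$$

For $n=0,1$ they give $(|x_n|,t_n)\approx(3.989,\,14.96)$ and $(5.035,\,44.88)$. The values reported in [4] are $(3.9999,\,15.0169)$ and $(5.0369,\,44.9041)$.

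### 4.2 Multi-solitons and hybrid patterns

Take simple upper eigenvalues $\pm\xi+i\eta$ with $\xi>0$.

If the lower eigenvalues are two distinct imaginary numbers, one of the four points (7) lies inside the triangle formed by the others. There are then three halving lines. This explains the three waves observed in [3]. By Corollary 1, every such two-soliton collapses at least at a linear rate.

If instead there is one double lower eigenvalue $i\bar\eta$, we obtain the first hybrid pattern of [4]. The four points form a trapezoid, whose diagonals are the halving lines. The trajectories are

$$
x=\pm\frac{4\xi\eta\,t+\frac12\log t}{\eta-\bar\eta},
$$

which accounts for the curved paths seen there. Both lines are isolated, and on both

$$
\Omega=4\big(\xi^2+(\eta-\bar\eta)^2\big)\frac{\eta+\bar\eta}{\eta-\bar\eta},\qquad\nu=\frac\xi{\eta-\bar\eta}\ne0 .
$$

So this hybrid soliton has $|\Omega T+\nu\log T|/\pi+O(1)$ collapses. It collapses infinitely often for every choice of parameters.

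## 5. Large-time dynamics in the reverse-time NLS equation

For a fundamental soliton, $\bar\zeta=-\zeta$. The trajectories are $x=(d_j/2\eta)\log t$, and Theorem 4(ii) gives the following.

**Corollary 2.** *Every reverse-time fundamental soliton of order $N\ge2$ with $\xi\ne0$ collapses infinitely often. On each trajectory with $d_j\ne0$, successive collapse times satisfy*

$$
\frac{t_{n+1}}{t_n}\longrightarrow\exp\frac{\pi\eta}{|d_j\xi|}.
$$

It is stated in [4, Section 5] that the second-order soliton does not collapse repeatedly. By Corollary 2, this fails for every non-imaginary $\zeta$. For the values $\zeta=\pm0.1+i$ plotted there, the limiting ratio is $e^{10\pi}\approx4\times10^{13}$, so the repetition lies far outside the range of a plot.

## 6. Large-time dynamics in the reverse-space-time NLS equation

The eigenvalues are now free, so all three cases of Theorem 4 occur. Since $b,\bar b=\pm1$, regularity can also be decided for all times.

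**Corollary 3.** *A reverse-space-time fundamental soliton of order $N\ge2$ is nonsingular on $\mathbb R^2$ if and only if $\bar\zeta=\zeta^*$ and $b\bar b=1$. In that case it also solves the local focusing NLS equation.*

*Proof.* If $\bar\zeta\ne\zeta^*$, Theorem 4(i) or (ii) gives infinitely many collapses.

If $b\bar b=-1$, then $\beta$ is the same constant near both eigenvalues. At $x=t=0$ the residue theorem gives $\langle z^k\rangle=0$ for $k\le2N-2$, so $H_N(0,0)=0$.

If $\bar\zeta=\zeta^*$ and $b=\bar b$, take the limit in (3) along $\bar\zeta_k=\zeta_k^*$. Then $\bar g=g^*$ and $M$ is skew-Hermitian, so $r=-q^*$. Thus $qr\le0$, and (6) excludes any collapse. ∎

## 7. Summary and discussion

The large-time behaviour of a high-order soliton of the three nonlocal equations is governed by the point set (7). Each halving line gives one trajectory. Its slope gives the velocity and the logarithmic drift, and its intercept gives the growth or decay of the amplitude. The phase (11) decides whether collapses recur at a linear rate or at geometric times. The number of trajectories can exceed any fixed multiple of $N$, and a soliton with more than $N$ trajectories always collapses repeatedly.

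Theorems 1, 2, 3(a), 4 and 5 need no genericity assumption. The exact count (13) has narrower scope. On a halving line with three or more points, the profile (9) is a bound state, and we have proved only the lower bound of Theorem 3(a). The same holds for non-isolated simple lines with $\Omega_L=0\neq\nu_L$. The borderline case $\Phi_L\equiv0$, $e^{i\psi_0}=-1$ has been treated only for fundamental solitons. Exact counts in these cases are left open.
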